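\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RS}{\R^2_S}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\La}{\Lambda}
\newcommand{\ah}{\vec{a}}
\newcommand{\bU}{\bar{U}}
\newcommand{\bY}{\bar{Y}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}

\begin{document}

\begin{center}
{\bf\Large Translation-invariance of two-dimensional Gibbsian\\[2pt]
particle systems: a short proof by rigid clusters}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Whether the equilibrium states of a particle system share the symmetries of its interaction is a basic question of statistical physics. T.~Richthammer proved that in the plane this is so for translations, for particles with arbitrary spins and for pair interactions that may have discontinuities, singularities and hard cores. We give a short proof of this theorem under its original hypotheses. Particles that nearly touch are glued together at random, in such a way that the Boltzmann weight of an unglued pair vanishes to second order at the hard core. Each cluster can then be shifted rigidly, without regard to the others. A substitution in one real variable replaces the recursive construction of a transformation preserving the hard core, of its inverse and of its Jacobian.
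\end{abstract}

\section{Introduction}

The equilibrium states of an infinite system of interacting particles are described by Gibbs measures. A symmetry of the interaction need not be a symmetry of these measures; a crystal, for instance, breaks translational symmetry. Since the work of N.~D.~Mermin and H.~Wagner \cite{MW} it has been understood that two dimensions are special here: many continuous symmetries are conserved, because they can be switched on at very little cost over a large region. This article concerns translations of point particles in the plane that may carry internal degrees of freedom.

For smooth interactions, conservation of translational symmetry is due to J.~Fr\"ohlich and C.-E.~Pfister \cite{FP1,FP2}; see also H.-O.~Georgii \cite{G}. As in \cite{P}, a configuration is deformed in two opposite directions, so that first order terms cancel. D.~Ioffe, S.~Shlosman and Y.~Velenik \cite{ISV} showed for lattice spin models that a small rough part of the interaction can be encoded in a subcritical bond process, and T.~Richthammer \cite{R1} carried this over to internal symmetries of point particles. He then proved translation-invariance in the presence of hard cores, first without spins \cite{R2} and then with arbitrary spins \cite{R3}. These two proofs rest on a deformation that preserves the hard core exactly. It is defined by a recursion over the particles, in an order that depends on the configuration. Its inverse needs a second recursion, and its Jacobian is found by splitting the configuration space according to that order. The same device underlies the later fluctuation bounds of P.~Mi\l{}o\'s and R.~Peled \cite{MP}, of Richthammer \cite{R4}, and of M.~Fiedler and Richthammer \cite{FR}.

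We prove the main theorem of \cite{R3} without this device. To see the idea, consider hard discs. Let $f$ be a smooth function of the gap $x$ between two discs, with values in $[0,1]$, equal to $0$ for $x\le0$ and to $1$ for $x\ge\ep$. Glue each pair of discs with probability $1-f(x)^2$. For small $\ep$ the clusters are small, and we move them rigidly, so glued pairs do not notice the deformation. The weight of an unglued pair is now $f(x)^2$ instead of $1_{\{x>0\}}$, and
\[
f(x+s)f(x-s)\ \ge\ f(x)^2-cs^2 .
\]
This is the second order estimate that the argument for smooth interactions requires. It holds even if the deformation makes the two discs overlap, so there is no need to prevent overlaps.

The new step is this absorption of the hard core into the bond process (Lemma~\ref{lesoft}). The other ingredients are borrowed, and we prove them in the form needed. The bond process is a representation of Edwards--Sokal type \cite{ES}, used as in \cite{ISV,R1,R3}. The convexity criterion, the cutoff function $f$, the minimum of a profile over a cluster and the counting of paths by Ruelle bounds all occur in \cite{R3}; there $f$ serves to slow down the recursive deformation. That a weight $w$ vanishing to second order is harmless is in the spirit of the condition $\int (w')^2/w<\infty$ used for random surfaces by H.~J.~Brascamp, E.~H.~Lieb and J.~L.~Lebowitz \cite{BLL}.

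Section~\ref{secres} states the results, first for Potts type potentials (Theorem~\ref{thpotts}) and then in general (Theorem~\ref{thmain}). Section~\ref{secset} recalls the setting, and Section~\ref{secle1} proves the lemmas of these two sections. The main steps of the proof of Theorem~\ref{thmain} are in Section~\ref{secmain}, and the lemmas used there are proved in Section~\ref{secle2}.

\section{Results}\label{secres}

\subsection{Conservation of symmetries}

A particle $y=(x,\si)\in\RS:=\R^2\times S$ has a position $x$ and a spin $\si$. The spin space $(S,\F_S,\lambda_S)$ is a probability space whose diagonal is measurable, and $dy:=dx\,\lambda_S(d\si)$. Translations and the Euclidean norm $|\cdot|$ refer to positions only. A system is specified by an activity $z>0$ and a \emph{potential}, i.e.\ a measurable symmetric function $U:(\RS)^2\to\R\cup\{\infty\}$. Cylinder events, admissibility, Gibbs measures and Ruelle bounds are defined in Section~\ref{secset}. Invariance will be obtained from the following criterion.

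\begin{lem}\label{lecrit}
Let $\mu$ be a probability measure on particle configurations and $v\in\R^2$. If $\mu(D+v)+\mu(D-v)\ge2\mu(D)$ for every cylinder event $D$, then $\mu$ is invariant under translation by $v$.
\end{lem}

\subsection{Widom Rowlinson and Potts type potentials}

Call $\phi:[0,\infty[\,\to\R\cup\{\infty\}$ \emph{well behaved} if, for some $0\le r_0<\dots<r_n$, it is infinite on $[0,r_0[$, finite on $]r_0,\infty[$, continuous on each $]r_i,r_{i+1}[$ and zero on $]r_n,\infty[$. For finite $S$ and a norm $\|\cdot\|$ on $\R^2$, a \emph{Potts type potential} is one of the form
\[
U((x,\si),(x',\si'))=\phi_{\si\si'}(\|x-x'\|)
\]
with well behaved functions $\phi_{\si\si'}=\phi_{\si'\si}$. Hard discs, the Widom Rowlinson model and the continuum Potts model with step interaction are examples.

\begin{thm}[{\cite[Theorem 1]{R3}}]\label{thpotts}
For a nonnegative Potts type potential and any activity, all Gibbs measures are translation-invariant.
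\end{thm}

\subsection{General case}

Fix a unit vector $\ah\in\R^2$. A function on $(\RS)^2$, or a subset of $(\RS)^2$, is \emph{$\ah$-invariant} if it is unchanged by the maps $(y,y')\mapsto(y+s\ah,y'+s\ah)$, $s\in\R$. A \emph{standard set} is a measurable symmetric subset of $(\RS)^2$ on which $|y-y'|$ is bounded. $U$ is a \emph{standard potential} if its hard core $K^U:=\{U=\infty\}$ is a standard set. For $A\subset(\RS)^2$ put
\[
A_\ep:=\{(y,y'+s\ah):(y,y')\in A,\ |s|<\ep\},
\]
and let $\partial_{\ah}$ denote the derivative in direction $\ah$ with respect to the second particle. The following is Definition~1 of \cite{R3}, which does not depend on the choice of norm.

\begin{defi}\label{defapp}
Let $(U,z,\Y_0)$ be admissible with Ruelle bound $\xi$, where $U$ is an $\ah$-invariant standard potential. $U$ is \emph{$\ah$-smoothly approximable} if there are
\begin{itemize}
\item standard sets $K,K',K''$ and $\ep>0$ such that $K$ is $\ah$-invariant, $K^U\subset K$, $K_\ep\subset K'$ and $(K')_\ep\subset K''$,
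\item measurable symmetric $\ah$-invariant functions $\bU,u:K^c\to\R$ such that, on $K^c$, we have $U=\bU-u$, $u\ge0$, and $\bU$ is smooth in direction $\ah$,
\item a bounded measurable symmetric function $\psi\ge0$ on $(\RS)^2$,
\end{itemize}
for which the following holds, where $u:=0$ on $K$ and $\tilde u:=1-e^{-u}$:
\begin{gather}
\partial_{\ah}^2\bU(y,y'+s\ah)\le\psi(y,y')\quad\text{if $|s|\le1$ and }(y,y'),(y,y'+s\ah)\in K^c,\label{dom}\\
\sup_y\int(\psi+\tilde u)(y,y')\,|y-y'|^2\,dy'<\infty,\qquad
z\xi\,\sup_y\int(1_{K''\setminus K^U}+\tilde u)(y,y')\,dy'<1.\label{small}
\end{gather}
\end{defi}

\begin{thm}[{\cite[Theorem 2]{R3}}]\label{thmain}
Let $(U,z,\Y_0)$ be admissible with a Ruelle bound, and let $U$ be an $\ah$-invariant, $\ah$-smoothly approximable standard potential. Then each $\mu\in\G_{\Y_0}(U,z)$ is invariant under all translations in direction $\ah$.
\end{thm}

If $U\ge0$, all Boltzmann factors are at most $1$, so we may take for $\Y_0$ the set of all configurations, and $\xi=1$. Theorem~\ref{thpotts} thus follows from Theorem~\ref{thmain} and the next lemma, which is not used otherwise.

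\begin{lem}\label{lepotts}
A nonnegative Potts type potential is $\ah$-smoothly approximable for all $\ah$ and $z$.
\end{lem}

\section{Setting}\label{secset}

\subsection{Configuration space}

We identify $\La\subset\R^2$ with $\La\times S$, and write $\La_r:=\{x\in\R^2:|x|<r\}$. A configuration is a set $Y\subset\RS$ such that $Y_\La:=Y\cap\La$ is finite for bounded $\La$. The space $\Y$ of configurations carries the $\si$-algebra generated by the variables $\#(Y\cap A)$ with $A\subset\RS$ measurable. Those with $A\subset\La$ generate $\F_\La$. The \emph{cylinder events} are the elements of the algebra $\bigcup_n\F_{\La_n}$, which generates the $\si$-algebra of $\Y$. The \emph{tail events} are the elements of $\bigcap_n\F_{\La_n^c}$. A \emph{bond} is an unordered pair $yy'$ of distinct particles.

\subsection{Gibbs measures}

For finite $X\in\Y$, $Y\in\Y$ and a bounded Borel set $\La$ let
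\begin{gather*}
H(X):=\sum_{yy'\subset X}U(y,y'),\qquad
W(X,Y):=\lim_{\Delta\uparrow\R^2}\sum_{y\in X}\sum_{y'\in Y_\Delta}U(y,y'),\\
H_\La(Y):=H(Y_\La)+W(Y_\La,Y_{\La^c}),
\end{gather*}
the limit being taken along the bounded Borel sets. Given a boundary condition $\bY$ and $\yy=(y_1,\dots,y_N)\in\La^N$, write $Y_\yy:=\{y_1,\dots,y_N\}\cup\bY_{\La^c}$. The triple $(U,z,\Y_0)$ is \emph{admissible} if $\Y_0$ is a tail event and, for all $\bY\in\Y_0$ and all bounded Borel $\La$, the limit $W(\bY_\La,\bY_{\La^c})$ exists in $\R\cup\{\infty\}$ and
\[
Z_\La(\bY):=\sum_{N\ge0}\frac{z^N}{N!}\int_{\La^N}e^{-H_\La(Y_\yy)}\,d\yy<\infty .
\]
This makes sense because $Y_\yy\in\Y_0$ for all $\yy$. The set $\G_{\Y_0}(U,z)$ of \emph{Gibbs measures} consists of the probability measures $\mu$ with $\mu(\Y_0)=1$ and
\begin{equation}\label{dlr}
\int F\,d\mu=\int\frac{\mu(d\bY)}{Z_\La(\bY)}\sum_{N\ge0}\frac{z^N}{N!}\int_{\La^N}e^{-H_\La(Y_\yy)}F(Y_\yy)\,d\yy
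\end{equation}
for all bounded Borel $\La$ and measurable $F\ge0$. A number $\xi$ is a \emph{Ruelle bound} if
\[
e^{-H(X)}\int e^{-W(X,Y)}\mu(dY)\le\xi^{\#X}\quad\text{for all finite $X$ and all }\mu\in\G_{\Y_0}(U,z).
\]
It enters through the following standard estimate, in which $\sum^{\ne}$ runs over distinct particles.

\begin{lem}\label{leruelle}
If $\xi$ is a Ruelle bound, $\mu\in\G_{\Y_0}(U,z)$ and $g\ge0$ is measurable, then
\[
\int\mu(dY)\sideset{}{^{\ne}}\sum_{y_1,\dots,y_m\in Y}g(y_1,\dots,y_m)\ \le\ (z\xi)^m\int g\;dy_1\dots dy_m .
\]
\end{lem}

\section{Proof of the lemmas from Sections \ref{secres} and \ref{secset}}\label{secle1}

\subsection{Conservation of symmetries: Lemma \ref{lecrit}}

Translates of a cylinder event $D$ are cylinder events, so $k\mapsto\mu(D+kv)$ is convex on $\Z$. Being bounded, it is constant. Hence $\mu$ and its translate agree on a generating algebra.\qed

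\subsection{Potts type potentials: Lemma \ref{lepotts}}

Let $K(\delta)$ consist of the pairs for which $\|x-x'\|$ has distance less than $\delta$ from the set $[0,r_0]\cup\{r_1,\dots,r_n\}$ belonging to $\phi_{\si\si'}$. For $0<\delta\le1$ take $K,K',K''$ to be $K(\delta),K(2\delta),K(3\delta)$, and $\ep:=\delta/\|\ah\|$. For each pair of spins, $U$ agrees on $K^c$ with an even continuous compactly supported function of $x-x'$. Mollifying this function and adding a small bump gives an even smooth function $\bU$ of $x-x'$, supported in a disc $\La_L$ that does not depend on $\delta$, with $0\le\bU-U\le\delta$ on $K^c$. Now \eqref{dom} holds with $\psi$ a multiple of $1_{\{|y-y'|\le L+1\}}$. The first supremum in \eqref{small} is finite and the second is $O(\delta)$, so it remains to choose $\delta$ small.\qed

\subsection{Property of the Ruelle bound: Lemma \ref{leruelle}}

Restrict the sum to particles in a bounded set $\La$ and apply \eqref{dlr}. The $N!/(N-m)!$ ways of choosing the $m$ particles all give the same integral. If $X$ is the set of chosen particles and $Y$ the rest of the configuration, then $H_\La(X\cup Y)=H(X)+W(X,Y)+H_\La(Y)$. Applying \eqref{dlr} once more, now to $Y$, we see that the restricted sum has expectation
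\[
z^m\int_{\La^m}dy_1\dots dy_m\;g(y_1,\dots,y_m)\,e^{-H(X)}\int e^{-W(X,Y)}\mu(dY).
\]
Insert the Ruelle bound and let $\La\uparrow\R^2$.\qed

\section{Proof of Theorem \ref{thmain}: Main steps}\label{secmain}

From now on the hypotheses of Theorem~\ref{thmain} are in force. We fix $\mu\in\G_{\Y_0}(U,z)$, a cylinder event $D\in\F_{\La_n}$ and a translation distance $\tau\in\,]0,1]$.

\subsection{Decomposition of the Boltzmann factor}

We split $e^{-U}$ into a small part $pe^{-U}$ and a regular part $w$. The following lemma is the only place where Definition~\ref{defapp} is used.

\begin{lem}\label{lesoft}
There are measurable symmetric functions $p:(\RS)^2\to[0,1]$ and $\Psi:(\RS)^2\to[0,\infty[$, with $p$ being $\ah$-invariant, and constants $0<\alpha<1\le M<\infty$ such that, for all $y$,
\begin{equation}\label{mom}
z\xi\int p(y,y')\,dy'\le\alpha,\qquad z\xi\int(p+\Psi)(y,y')\,(1+|y-y'|^2)\,dy'\le M,
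\end{equation}
and such that $w:=(1-p)e^{-U}$ satisfies, for all $y,y'$ and $|s|\le1$,
\begin{equation}\label{key}
\sqrt{w(y,y'+s\ah)\,w(y,y'-s\ah)}\ \ge\ w(y,y')-s^2\,\Psi(y,y')\,e^{-U(y,y')}.
\end{equation}
\end{lem}

\subsection{The bond process}

Sample $Y$ from $\mu$. Given $Y$, declare the bonds $yy'\subset Y$ \emph{open} independently with probabilities $p(y,y')$, and \emph{closed} otherwise. We write $\PP$ and $\EE$ for the joint law and expectation. (Positions are a.s.\ distinct, so the particles can be numbered measurably by position, and the bonds can be read off from an independent array of uniform variables.) The \emph{cluster} $C(y)$ is the connected component of $y$ in the graph of open bonds.

By Lemma~\ref{leruelle} and \eqref{mom}, the expected number of self-avoiding open paths starting in $\La_r$ is at most $z\xi\pi r^2\sum_{m\ge0}\alpha^m<\infty$. Therefore, almost surely,
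\begin{equation}\label{fin}
\text{all clusters are finite.}
\end{equation}

\subsection{Generalized translation}

For $R\ge3$ let $\La:=\La_{R^2}$ and
\[
h(y):=\tau\Big(2-\frac{\log(|y|\vee R)}{\log R}\Big)^+,\qquad
\ell(y):=\frac{1_\La(y)}{(|y|\vee R)\log R}\ \le\ \frac12 .
\]
Thus $0\le h\le\tau$, with $h=\tau$ on $\La_R$ and $h=0$ outside $\La$. The function $\ell$ bounds the radial slope of $h$ and is nonincreasing in $|y|$, so
\begin{equation}\label{lip}
|h(y)-h(y')|\le\big(\ell(y)\vee\ell(y')\big)\,|y-y'|.
\end{equation}
The dimension enters through
\begin{equation}\label{eta}
\eta_R:=\int\ell(y)^2\,dy=\frac{\pi}{(\log R)^2}+\frac{2\pi}{\log R}\ \longrightarrow\ 0\qquad(R\to\infty).
\end{equation}
We shall move each particle $y\in Y$ by $\pm t(y)\ah$, where
\[
t(y):=\min_{y'\in C(y)}h(y').
\]
So every cluster moves rigidly, by an amount that depends on this cluster alone. For the change of variables it is therefore enough to look at a single cluster.

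\begin{lem}\label{lejac}
For $\yy\in\La^m$ let $T_\pm\yy:=(y_i\pm\min_jh(y_j)\,\ah)_{i\le m}$. Both maps are bijections of $\La^m$. There is a measurable function $\theta$ with $|\theta(\yy)|\le\max_i\ell(y_i)$ such that, for all measurable $F\ge0$,
\[
\int_{\La^m}F(\yy)\,d\yy=\int_{\La^m}F(T_\pm\yy)\,(1\pm\theta(\yy))\,d\yy .
\]
\end{lem}

\subsection{Final steps of the proof}

Let $G_R$ be the event that $t=\tau$ on $Y\cap\La_{n+1}$. The cost of the deformation is measured by
\[
\Sigma_R:=\sum_{y\in Y}\ell(y)^2+\sum_{\substack{yy'\text{ closed}\\ p(y,y')<1}}\frac{\Psi(y,y')}{1-p(y,y')}\,\big(t(y)-t(y')\big)^2 .
\]

\begin{lem}\label{leineq}
$\mu(D+\tau\ah)+\mu(D-\tau\ah)\ \ge\ 2\mu(D)-2\,\PP(G_R^c)-2\,\EE\Sigma_R$.
\end{lem}

The denominator $1-p$ in $\Sigma_R$ is small near the hard core. But it is also the probability that the bond is closed, so it cancels in the expectation.

\begin{lem}\label{lecost}
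$\EE\Sigma_R\le C\eta_R$ for a constant $C$ that does not depend on $R$.
\end{lem}

Now let $R\to\infty$, noting that $\PP$ does not depend on $R$. By \eqref{fin}, the finitely many clusters meeting $\La_{n+1}$ a.s.\ lie in $\La_R$ for large $R$, so $\PP(G_R^c)\to0$. By Lemma~\ref{lecost} and \eqref{eta}, $\EE\Sigma_R\to0$. Lemma~\ref{leineq} thus gives
\[
\mu(D+\tau\ah)+\mu(D-\tau\ah)\ge2\mu(D).
\]
By Lemma~\ref{lecrit}, $\mu$ is invariant under translation by $\tau\ah$ for every $\tau\in\,]0,1]$. These vectors generate the group $\R\ah$, and Theorem~\ref{thmain} follows.

\section{Proof of the lemmas from Section \ref{secmain}}\label{secle2}

\subsection{Decomposition of the Boltzmann factor: Lemma \ref{lesoft}}

We may assume that $K'$ and $K''$ are $\ah$-invariant. Indeed, replace each $A\in\{K',K''\}$ by the $\ah$-invariant set
\[
A^*:=\{(y,y'):(y+s\ah,y'+s\ah)\in A\text{ for almost all }s\in\R\},
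\]
which is standard by Fubini's theorem. The inclusions in Definition~\ref{defapp} persist because $K$ is $\ah$-invariant. So does \eqref{small}, because $1_{A^*}(y,y')\le\int_0^11_A(y+s\ah,y'+s\ah)\,ds$ and $K^U,\tilde u$ are $\ah$-invariant.

Choose an even smooth probability density $\chi$ supported in $]-\ep,\ep[$ and set
\[
f(y,y'):=\int\chi(s)\,1_{(K')^c}(y,y'+s\ah)\,ds\ \in[0,1].
\]
This function is measurable, symmetric and $\ah$-invariant. It vanishes on $K$ and equals $1$ outside $K''$. Let $L$ bound $|y-y'|$ on $K''$, let $c_1:=\int|\chi'|$ and $c_2:=\int|\chi''|$, and define
\[
p:=1_{\{U<\infty\}}\,(1-f^2e^{-u}),\qquad
\kappa:=(c_1^2+c_2)\,1_{\{|y-y'|\le L+1\}},\qquad
\Psi:=\psi+\kappa .
\]
Since $p\le1_{K''\setminus K^U}+\tilde u$ and $\psi$ is bounded, \eqref{mom} follows from \eqref{small}. Moreover $w=f^2e^{-u}e^{-U}$, which equals $f^2e^{-\bU}$ on $K^c$.

To prove \eqref{key}, fix $y,y'$ and $|s|\le1$. Functions on $(\RS)^2$ written without arguments are evaluated at $(y,y')$. The function $g(r):=f(y,y'+r\ah)$ is a convolution of $\chi$ with an indicator, so $|g'|\le c_1$ and $|g''|\le c_2$. If $|y-y'|>L+1$, then $g=1$ on $[-1,1]$. Consider the segment $\{(y,y'+r\ah):|r|\le|s|\}$.

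\emph{Case 1: the segment meets $K$.} Then $g(r)=0$ for some $|r|\le|s|$, so $f^2=g(0)^2\le\kappa s^2$. Hence $w\le s^2\Psi e^{-U}$, and the right hand side of \eqref{key} is at most $0$.

\emph{Case 2: the segment lies in $K^c$.} The function $r\mapsto g(r)g(-r)$ is even, and its second derivative is at most $2\kappa$ in absolute value on $[-1,1]$. Together with \eqref{dom}, Taylor's formula gives
\[
g(s)g(-s)\ge f^2-\kappa s^2,\qquad \bU(y,y'+s\ah)+\bU(y,y'-s\ah)\le2\bU+\psi s^2 .
\]
So the left hand side of \eqref{key} is at least
\[
g(s)g(-s)\,e^{-\bU-\psi s^2/2}\ \ge\ \big(g(s)g(-s)-\psi s^2\big)e^{-\bU}\ \ge\ w-s^2\Psi e^{-\bU}.
\]
As $\bU\ge U$, this proves \eqref{key}.\qed

\subsection{Moving one cluster: Lemma \ref{lejac}}

Write $y_i=\omega_i+s\ah$ for all $i$, where the position of $\omega_1$ is orthogonal to $\ah$. In these coordinates $d\yy=d\omega\,ds$. The map $T_\pm$ leaves $\omega$ unchanged and sends $s$ to $s\pm k(s)$, where $k(s):=\min_ih(\omega_i+s\ah)$. By \eqref{lip}, $k$ is $\frac12$-Lipschitz, so $s\mapsto s\pm k(s)$ is an increasing bi-Lipschitz bijection of $\R$. It fixes every point outside $I:=\{s:\omega_i+s\ah\in\La\text{ for all }i\}$, since $k=0$ there, and hence it maps $I$ onto $I$. The substitution rule on $I$ and Fubini's theorem give the formula, with $\theta:=k'(s)$ where this derivative exists and $\theta:=0$ elsewhere. The bound on $\theta$ follows from \eqref{lip} and the continuity of $\ell$ on the open set $\La$.\qed

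\subsection{Key estimate: Lemma \ref{leineq}}

\emph{The joint density.} Bonds with both ends outside $\La$ have no influence on $t$, $G_R$ or $\Sigma_R$, because $t=0$ on every cluster that reaches $\La^c$. We disregard these bonds. By \eqref{fin}, only finitely many of the others are open.

In \eqref{dlr}, number the particles of $\bY_{\La^c}$ as $y_{N+1},y_{N+2},\dots$, so that the remaining bonds correspond to the pairs of labels $ij$ with $i<j$ and $i\le N$. For a nonnegative measurable function $F$ of the particles and these bonds we get
\begin{equation}\label{joint}
\EE F=\int\frac{\mu(d\bY)}{Z_\La(\bY)}\sum_{N\ge0}\frac{z^N}{N!}\sum_{B}\int_{\La^N}\rho(\yy)\,F(Y_\yy,B)\,d\yy ,
\end{equation}
where the set $B$ of open bonds runs over the finite sets of such pairs of labels, and
\[
\rho(\yy):=\prod_{ij\in B}(pe^{-U})(y_i,y_j)\prod_{ij\notin B}w(y_i,y_j).
\]
An infinite product is read as the limit, for $r\to\infty$, of the product over the bonds inside $\La_r$. For every $\yy\in\La^N$ this limit exists and is finite: the product of the factors $e^{-U}$ converges by admissibility, and all other factors lie in $[0,1]$.

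Since $1_{D\cap G_R}(1-\Sigma_R)^+\ge1_D-1_{G_R^c}-\Sigma_R$, it suffices by \eqref{joint} to show, for fixed $\bY\in\Y_0$, $N$ and $B$, that
\begin{equation}\label{goal}
\int_{\La^N}\big(1_{D+\tau\ah}+1_{D-\tau\ah}\big)\,\rho\,d\yy\ \ge\ 2\int_{\La^N}1_{D\cap G_R}\,(1-\Sigma_R)^+\rho\,d\yy .
\end{equation}
Here events and $\Sigma_R$ are evaluated at $(Y_\yy,B)$.

\emph{Change of variables.} As $B$ is fixed, the clusters are fixed sets of labels. Put $t_i:=t(y_i)$. The map $T_\pm\yy:=(y_i\pm t_i\ah)_{i\le N}$ acts on each cluster $C\subset\{1,\dots,N\}$ as in Lemma~\ref{lejac}, and does not move the other clusters. It is therefore a bijection of $\La^N$ with Jacobian $J_\pm=\prod_C(1\pm\theta_C)$, where $\theta_C:=\theta((y_i)_{i\in C})$.

The configuration $Y_{T_\pm\yy}\mp\tau\ah$ arises from $Y_\yy$ by moving each particle $y_i$ by $\pm(t_i-\tau)\ah$. On $G_R$ this leaves the particles in $\La_{n+1}$ in place and moves the others by at most $1$, so nothing changes in $\La_n$. Thus $Y_{T_\pm\yy}\in D\pm\tau\ah$ on $D\cap G_R$. With $\rho_\pm:=\rho\circ T_\pm$, the left hand side of \eqref{goal} is therefore at least
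\begin{equation}\label{amgm}
\int_{\La^N}1_{D\cap G_R}\,(J_+\rho_++J_-\rho_-)\,d\yy\ \ge\ 2\int_{\La^N}1_{D\cap G_R}\sqrt{J_+J_-}\,\sqrt{\rho_+\rho_-}\,d\yy .
\end{equation}

\emph{Pointwise estimate.} By Lemma~\ref{lejac},
\[
\sqrt{J_+J_-}\ \ge\ \prod_C(1-\theta_C^2)\ \ge\ \prod_{i\le N}\big(1-\ell(y_i)^2\big).
\]
Suppose that $\rho(\yy)>0$, so that $p(y_i,y_j)<1$ for all $ij\notin B$. By $\ah$-invariance, the factor of $\rho_\pm$ belonging to $ij$ is the corresponding factor of $\rho$ evaluated at $(y_i,y_j\pm(t_j-t_i)\ah)$. For $ij\in B$ it is unchanged, because $t_i=t_j$. For $ij\notin B$ we apply \eqref{key} with $s=t_j-t_i\in[-1,1]$ and $e^{-U}=w/(1-p)$. Multiplying over the bonds inside $\La_r$ and letting $r\to\infty$ gives
\[
\sqrt{\rho_+\rho_-}\ \ge\ \rho\,\prod_{ij\notin B}\Big(1-\frac{\Psi(y_i,y_j)}{1-p(y_i,y_j)}\,(t_i-t_j)^2\Big)^+ .
\]
Since $\prod_k(1-x_k)^+\ge(1-\sum_kx_k)^+$ for $x_k\ge0$, we conclude that $\sqrt{J_+J_-}\sqrt{\rho_+\rho_-}\ge(1-\Sigma_R)^+\rho$. This is trivially true also if $\rho(\yy)=0$. Inserting it into \eqref{amgm} proves \eqref{goal}.\qed

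\subsection{Expected cost: Lemma \ref{lecost}}

By Lemma~\ref{leruelle}, the first sum in $\Sigma_R$ has expectation at most $z\xi\eta_R$.

Consider a closed bond that contributes to the second sum, and name its ends $y_0,y_1$ so that $t(y_0)>t(y_1)$. There is a self-avoiding open path $y_1,\dots,y_m$, $m\ge1$, with $h(y_m)=t(y_1)$. It avoids $y_0$, which lies in another cluster. As $t(y_0)\le h(y_0)$,
\[
\big(t(y_0)-t(y_1)\big)^2\le\big(h(y_0)-h(y_m)\big)^2\le m\sum_{k=1}^m\big(h(y_{k-1})-h(y_k)\big)^2 .
\]
Given $Y$ and distinct $y_0,\dots,y_m\in Y$, the probability that $y_0y_1$ is closed and $y_1,\dots,y_m$ is an open path equals $(1-p(y_0,y_1))\prod_{i=2}^mp(y_{i-1},y_i)$. The first factor cancels the denominator in $\Sigma_R$. By Lemma~\ref{leruelle}, the expectation of the second sum is thus at most $\sum_{m\ge1}m\sum_{k=1}^mI_{m,k}$, where
\[
I_{m,k}:=(z\xi)^{m+1}\int\big(h(y_{k-1})-h(y_k)\big)^2\,\Psi(y_0,y_1)\prod_{i=2}^mp(y_{i-1},y_i)\;dy_0\dots dy_m .
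\]
Integrate out the variables from both ends of the path until only $y_{k-1}$ and $y_k$ remain. By \eqref{mom} and symmetry, each of these $m-1$ integrations, together with one factor $z\xi$, contributes at most $\alpha$, except for at most one that involves $\Psi$ and contributes at most $M$. Using \eqref{lip} and then \eqref{mom} for the two remaining variables, we obtain
\[
I_{m,k}\le M\alpha^{m-2}(z\xi)^2\iint(p+\Psi)(y,y')\,|y-y'|^2\big(\ell(y)^2+\ell(y')^2\big)\,dy\,dy'
\le2z\xi M^2\alpha^{m-2}\eta_R .
\]
The lemma follows with $C:=z\xi\big(1+2M^2\sum_{m\ge1}m^2\alpha^{m-2}\big)$, which is finite because $\alpha<1$.\qed

\end{document}
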